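\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SU}{\mathrm{SU}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

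\begin{document}

\title[Commuting Toeplitz Operators: an Elementary Proof]{Commuting Toeplitz Operators on Bounded Symmetric Domains: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dawson, \'Olafsson and Quiroga-Barranco showed that, on every weighted Bergman space of an irreducible bounded symmetric domain, the Toeplitz operators whose symbols are invariant under a symmetric subgroup commute. They also showed that a compact subgroup has this property exactly when the holomorphic discrete series restricts to it without multiplicities. We give short proofs of both results. The required multiplicity-free theorem is proved directly, with no classification, root system combinatorics or branching formula; its main step is an application of the Jacobi identity. The characterization in the compact case follows from the cyclicity of the trace.
\end{abstract}

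\maketitle

\section{Introduction}

Let $D=G/K$ be an irreducible bounded symmetric domain. Each weighted Bergman space on $D$ carries both the Toeplitz operators and a holomorphic discrete series representation. Dawson, \'Olafsson and Quiroga-Barranco \cite{DOQ} connected these two structures: if the restriction of the representation to a subgroup $H$ is multiplicity-free, then the Toeplitz operators with $H$-invariant symbols generate a commutative $C^*$-algebra. They concluded that this algebra is commutative for $H=K$, for every symmetric subgroup $H$, and for the translations of a tube domain. They also proved the converse implication for compact $H$.

The first implication is formal. The work lies in checking its hypothesis and in proving the converse. For symmetric subgroups, \cite{DOQ} obtains the hypothesis from Kobayashi's multiplicity-free theorem \cite[Theorem~A]{KobMF}. That theorem rests on an anti-holomorphic map preserving the $H$-orbits. For pairs of holomorphic type this map is constructed in \cite{KobVis} from the classification of symmetric pairs, with tables for the classical domains and a separate argument for the exceptional ones. A second known route for these pairs \cite[Section~8]{KobMF}, \cite[Section~5]{KobVerma} computes the branching law from the Hua--Kostant--Schmid decomposition \cite{Schmid,Johnson}. As for the converse, its proof in \cite{DOQ} combines an interpolation theorem of Engli\v{s} \cite{Englis}, averaging of symbols and operators, a decomposition into finite-dimensional subrepresentations, and a passage to the strong closure.

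Our goal is to prove the same results without any of these tools. Theorem~\ref{thm:general} is the general implication, Theorem~\ref{thm:symmetric} treats all symmetric subgroups including $K$, Theorem~\ref{thm:tube} treats translations, and Theorem~\ref{thm:compact} is the characterization for compact subgroups. They recover, for all weights and with the exceptional domains included, Theorems~4.2, 5.1, 5.2 and 6.4 of \cite{DOQ} and the commutativity in its Theorem~5.8. We do not revisit the explicit diagonalizations that \cite{DOQ} gives for some subgroups. Beyond the construction of $D$ and its Bergman spaces, we use only textbook facts such as Lie's theorem on solvable Lie algebras.

There are two simplifications. For pairs of holomorphic type, all the structure theory is replaced by Lemma~\ref{lem:open}, which follows from the symmetry of $[[u,\overline e],v]$ in $u,v\in\fp_+$ and the sign of the Killing form. For compact subgroups, we prove no approximation theorem. We show instead that trace class intertwining operators are central, and that one of them is injective.

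Several ingredients are due to others. The proof of Theorem~\ref{thm:general} is in essence that of \cite{DOQ}. Proposition~\ref{prop:reflection} is the version of Gelfand's trick found by Faraut and Thomas \cite{FT} and Kobayashi \cite{KobMF,KobProp}, and its application to pairs of anti-holomorphic type follows \cite{KobVis}. Proposition~\ref{prop:solvable} adapts the open orbit criterion of Vinberg and Kimel'fel'd \cite{VK}. The subspace $V$ of Lemma~\ref{lem:open} plays the same role in \cite{KobMF,KobVerma}. The statement of that lemma is known: the closest earlier argument is Panyushev's \cite[Section~2]{Panyushev}, which works with root systems. Our induction is modeled on Harish-Chandra's choice of strongly orthogonal roots and on the Peirce decomposition of Jordan theory \cite{Loos}. Finally, the trace duality between Toeplitz operators and Berezin symbols used in Lemma~\ref{lem:trace} is classical; see for instance \cite{BC}.

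Section~\ref{sec:Bergman} fixes the notation and Section~\ref{sec:symbols} relates intertwining operators to invariant symbols. Section~\ref{sec:criteria} gives two criteria for multiplicity-free restrictions, which are applied in Section~\ref{sec:symmetric}. Section~\ref{sec:compact}, which is independent of the previous two, deals with compact subgroups.

\section{Weighted Bergman spaces and their unitary actions}
\label{sec:Bergman}

The facts in this section are standard; see \cite[Chapter~VIII]{Helgason}, \cite{Satake} and \cite{FK}.

Let $G$ be a connected noncompact simple Lie group with finite center, $\theta$ a Cartan involution, $K=G^\theta$, and $\fg=\fk+\fp$ the Cartan decomposition. We assume that $\fk$ has nontrivial center. This center is then spanned by an element $iZ_0$ such that
\[
 \fg^\C=\fp_-\oplus\fk^\C\oplus\fp_+
\]
is the decomposition into eigenspaces of $\ad Z_0$ with eigenvalues $-1,0,1$. In particular $[\fp_+,\fp_+]=0$ and $[\fp_+,\fp_-]\subset\fk^\C$. The conjugation $X\mapsto\overline X$ with respect to $\fg$ exchanges $\fp_+$ and $\fp_-$. If $\kappa$ is the Killing form, then $\kappa(X,\overline X)$ is negative definite on $\fk^\C$ and positive definite on $\fp_+$.

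We realize $G/K$ as the Harish-Chandra domain $D\subset\fp_+$. It is bounded and convex, and $K$ is the stabilizer of $0$. The complex structure on $T_0D\simeq\fp$ is $\ad(iZ_0)$. The $G$-action extends to the compact dual of $D$, which contains $\fp_+$ as an open subset. Each $X\in\fg^\C$ thus defines a holomorphic vector field $\xi_X$ on $\fp_+$. It is a polynomial field of degree at most two, it depends complex linearly on $X$, and
\begin{equation}\label{eq:fields}
 \xi_X(z)=X\quad(X\in\fp_+),\qquad \xi_X(z)=[X,z]\quad(X\in\fk^\C).
\end{equation}

Let $k_D$ be the Bergman kernel of $D$ and $p$ its genus. Throughout the paper we fix an arbitrary weight $\lambda>p-1$ and the probability measure
\[
 d\mu_\lambda(z)=c_\lambda\,k_D(z,z)^{1-\lambda/p}\,dz .
\]
The \textbf{weighted Bergman space} $\cH^2_\lambda(D)$ is the space of holomorphic functions in $L^2(D,\mu_\lambda)$. Its reproducing vectors $k_z\neq0$ are defined by $f(z)=\langle f,k_z\rangle$. The universal cover $\widetilde G$ acts unitarily on $L^2(D,\mu_\lambda)$ by
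\[
 \pi_\lambda(g)f(z)=j(g^{-1},z)^{\lambda/p}f(g^{-1}z),
\]
where $j$ is the complex Jacobian. The subspace $\cH^2_\lambda(D)$ is invariant, and the action on it is the \textbf{holomorphic discrete series} representation of weight $\lambda$.

\section{Intertwining operators and their symbols}
\label{sec:symbols}

From now on $H$ is a closed subgroup of $G$, with Lie algebra $\fh$ and inverse image $\widetilde H$ in $\widetilde G$. We write
\[
 \cM^H=\End_{\widetilde H}(\cH^2_\lambda(D))
\]
for the von Neumann algebra of bounded operators on $\cH^2_\lambda(D)$ that commute with $\pi_\lambda(\widetilde H)$. As in \cite{KobMF}, we call $\pi_\lambda|_{\widetilde H}$ \textbf{multiplicity-free} if $\cM^H$ is commutative. For a type~I representation $\int m(\rho)\,\rho\,d\nu(\rho)$ this means that $m\leq1$ almost everywhere, since the commutant is the direct integral of the full operator algebras on spaces of dimension $m(\rho)$; see \cite[Section~8.6]{Dixmier}.

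The \textbf{Toeplitz operator} $T_\varphi$ with symbol $\varphi\in L^\infty(D)$ is the compression to $\cH^2_\lambda(D)$ of multiplication by $\varphi$. Let $\cA^H$ be the space of $H$-invariant elements of $L^\infty(D)$, and let $\cT^{(\lambda)}(\cA^H)$ be the $C^*$-algebra generated by the $T_\varphi$ with $\varphi\in\cA^H$.

\begin{theorem}\label{thm:general}
We have $\cT^{(\lambda)}(\cA^H)\subset\cM^H$. Hence $\cT^{(\lambda)}(\cA^H)$ is commutative whenever $\pi_\lambda|_{\widetilde H}$ is multiplicity-free.
\end{theorem}

\begin{proof}
On $L^2(D,\mu_\lambda)$, the unitary operators $\pi_\lambda(h)$, $h\in\widetilde H$, commute with multiplication by any $\varphi\in\cA^H$ and with the orthogonal projection onto the invariant subspace $\cH^2_\lambda(D)$. So they commute with $T_\varphi$.
\end{proof}

In the other direction, a bounded operator $T$ on $\cH^2_\lambda(D)$ has a \textbf{Berezin symbol}
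\[
 \widetilde T(z)=\langle Tk_z,k_z\rangle/\|k_z\|^2,
\]
which is a bounded continuous function on $D$. We need two familiar properties.

\begin{lemma}\label{lem:Berezin}
If $\widetilde T$ vanishes on a nonempty open set, then $T=0$. If $T\in\cM^H$, then $\widetilde T\in\cA^H$.
\end{lemma}

\begin{proof}
The function $\langle Tk_w,k_z\rangle$ is holomorphic in $z$ and anti-holomorphic in $w$. If it vanishes on an open part of the diagonal, then it vanishes identically, and $T=0$ because the $k_z$ span a dense subspace. The second claim holds because $\pi_\lambda(h)k_z$ is a scalar multiple of $k_{hz}$.
\end{proof}

\section{Two criteria for multiplicity-free restrictions}
\label{sec:criteria}

\begin{proposition}\label{prop:reflection}
Let $\sigma$ be an anti-holomorphic diffeomorphism of $D$ such that $\sigma(z)\in Hz$ for all $z$ in some nonempty open set. Then $\cM^H$ is commutative.
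\end{proposition}

\begin{proof}
In linear coordinates on $\fp_+$, let $\delta$ be the complex Jacobian of the holomorphic map $z\mapsto\overline{\sigma(z)}$, and let $u$ be a holomorphic branch of $\delta^{\lambda/p}$ on $D$. The transformation rule $k_D(z,z)=|\delta(z)|^2k_D(\sigma z,\sigma z)$ and a change of variables show that
\[
 Jf=u\cdot\overline{f\circ\sigma}
\]
defines an anti-unitary operator on $\cH^2_\lambda(D)$. From
\[
 \langle J^{-1}k_z,f\rangle=\langle Jf,k_z\rangle=u(z)\langle k_{\sigma z},f\rangle
\]
we get $J^{-1}k_z=u(z)k_{\sigma z}$. For a bounded operator $T$ put $T^\sharp=JT^*J^{-1}$. Then $\langle T^\sharp k_z,k_z\rangle=\langle TJ^{-1}k_z,J^{-1}k_z\rangle$, so the Berezin symbol of $T^\sharp$ is $\widetilde T\circ\sigma$. By Lemma~\ref{lem:Berezin}, $T^\sharp=T$ for every $T\in\cM^H$. Therefore $ST=(ST)^\sharp=T^\sharp S^\sharp=TS$ for $S,T\in\cM^H$.
\end{proof}

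\begin{proposition}\label{prop:solvable}
Suppose that $iZ_0\in\fh$. Let $\fs$ be a solvable complex subalgebra of $\fh^\C\cap(\fk^\C+\fp_+)$ such that $\{\xi_X(z):X\in\fs\}=\fp_+$ for some $z\in\fp_+$. Then $\cM^H$ is commutative.
\end{proposition}

\begin{proof}
Let $\cP_d$ be the space of holomorphic polynomials of degree at most $d$. Up to a scalar factor, $\pi_\lambda(\exp(itZ_0))$ is the rotation $f(z)\mapsto f(e^{-it}z)$. The weight spaces of this circle action are the spaces of homogeneous polynomials. Hence $\bigcup_d\cP_d$ is dense, and $\cM^H$ preserves each $\cP_d$.

The Lie algebra $\fg^\C$ acts on polynomials by
\[
 d\pi_\lambda(X)f=-\xi_Xf-\tfrac{\lambda}{p}(\dv\xi_X)f .
\]
For $X\in\fg$ this is the derivative of $\pi_\lambda(\exp tX)f$ at $t=0$. The derivative exists uniformly on $D$, hence in norm, because for small $t$ the map $\exp tX$ sends a fixed neighborhood of the closure of $D$ into $\fp_+$. So on polynomials $\cM^H$ commutes with $d\pi_\lambda(\fh)$, and thus with $d\pi_\lambda(\fs)$. By \eqref{eq:fields}, $\fs$ preserves each $\cP_d$.

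Let the polynomial $f\neq0$ be a joint eigenvector of $\fs$, and let $T\in\cM^H$. The polynomial $Tf$ satisfies the same eigenvalue equations, so $\xi_X(Tf/f)=0$ for all $X\in\fs$. These vector fields span the tangent space on a nonempty open set. Hence $Tf/f$ is constant, that is, $Tf\in\C f$.

It follows that a commutator $C=[S,T]$ of elements of $\cM^H$ annihilates every such $f$. Suppose that $C\neq0$. Since $C^*\in\cM^H$, for some $d$ the space $C^*\cP_d$ is a nonzero finite-dimensional $\fs$-module of polynomials. By Lie's theorem it contains a joint eigenvector $f=C^*g\neq0$. But then $\|f\|^2=\langle g,Cf\rangle=0$, a contradiction.
\end{proof}

\section{Commutative Toeplitz algebras: symmetric subgroups}
\label{sec:symmetric}

The pair $(G,H)$ is a \textbf{symmetric pair} if $H$ is an open subgroup of the fixed point group of an involutive automorphism $\tau$ of $G$. After conjugating $\tau$ and $H$ by an element of $G$, we may assume that $\tau$ commutes with $\theta$ \cite[Theorem~6.16]{Knapp}. This only replaces $\cM^H$ by a unitarily equivalent algebra. We extend $\tau$ complex linearly to $\fg^\C$. It preserves the center of $\fk$, so $\tau Z_0=\pm Z_0$. The pair is of \textbf{holomorphic type} if the sign is $+$, and of \textbf{anti-holomorphic type} otherwise.

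The following lemma is the main step.

\begin{lemma}\label{lem:open}
Suppose that $\tau Z_0=Z_0$, and put
\[
 \fl=\fh^\C\cap\fk^\C,\qquad V=\{v\in\fp_+:\tau v=-v\}.
\]
There are a solvable subalgebra $\fb\subset\fl$ and a vector $z\in V$ such that $[\fb,z]=V$.
\end{lemma}

\begin{proof}
Note that $[\fl,V]\subset V$ and $[V,\overline V]\subset\fl$. Since $\fp_+$ is Abelian, the Jacobi identity gives
\begin{equation}\label{eq:Jacobi}
 [[u,\overline e],v]=[[v,\overline e],u]\qquad(u,v,e\in\fp_+).
\end{equation}
With $X=[v,\overline e]\in\fk^\C$, it follows that
\[
 \kappa\bigl([[e,\overline e],v],\overline v\bigr)=\kappa([X,e],\overline v)=\kappa(X,[e,\overline v])=-\kappa(X,\overline X).
\]
The last form is definite, and so
\begin{equation}\label{eq:orth}
 [[e,\overline e],v]=0\quad\Longrightarrow\quad[v,\overline e]=0 .
\end{equation}

Choose $A\in i(\fh\cap\fk)$ regular, so that its centralizer $\ft$ in $\fl$ is the complexification of a maximal Abelian subalgebra of $\fh\cap\fk$. Then $\ad\ft$ is diagonalizable on $\fg^\C$, and $\ad A$ has real eigenvalues. Let $\fb$ be the sum of the eigenspaces of $\ad A$ in $\fl$ with eigenvalue $\geq0$. It is a solvable subalgebra, because $[\fb,\fb]$ lies in the sum of those with eigenvalue $>0$.

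We define $\ft$-invariant subspaces $V=V_1\supset V_2\supset\cdots$ inductively. If $V_j\neq0$, choose an eigenvector $e_j\in V_j$ for the least eigenvalue $a_j$ of $\ad A$ on $V_j$. Since $\overline A=-A$, the vector $\overline{e_j}$ has eigenvalue $-a_j$. Therefore
\[
 [V_j,\overline{e_j}]\subset\fb,\qquad Y_j:=[e_j,\overline{e_j}]\in\ft .
\]
Let $V_{j+1}$ be the kernel of $\ad Y_j$ on $V_j$. It is $\ft$-invariant, and since $\ad Y_j$ is diagonalizable,
\begin{equation}\label{eq:split}
 V_j=[Y_j,V_j]\oplus V_{j+1}.
\end{equation}
We have $Y_j\neq0$ because $\kappa(Z_0,Y_j)=\kappa(e_j,\overline{e_j})>0$. Hence $e_j\notin V_{j+1}$ by \eqref{eq:orth}, and the process ends with $V_{r+1}=0$ for some $r\geq0$.

Put $z=e_1+\dots+e_r$. For $i>j$ we have $e_i\in V_{j+1}$, so \eqref{eq:orth} gives $[e_i,\overline{e_j}]=0$. By conjugation the same holds for $i<j$. Thus $[z,\overline{e_j}]=Y_j$, and \eqref{eq:Jacobi} yields, for every $v\in V_j$,
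\[
 [Y_j,v]=[[z,\overline{e_j}],v]=[[v,\overline{e_j}],z]\in[\fb,z].
\]
By \eqref{eq:split}, these vectors span $V$.
\end{proof}

\begin{example}
Take $G=\SU(n,m)$ with $n\leq m$ and $H=K$, so that $V=M_{n\times m}(\C)$. For a suitable diagonal $A$, the algebra $\fb$ acts by $v\mapsto xv-vy$ with $x$ lower triangular and $y$ upper triangular. One can take for $e_j$ the $j$-th diagonal matrix unit. Then $V_{j+1}$ consists of the matrices whose first $j$ rows and columns vanish, and $z=(I_n\ \ 0)$. In this case the lemma is the infinitesimal form of Gaussian elimination.
\end{example}

\begin{theorem}\label{thm:symmetric}
Let $(G,H)$ be a symmetric pair, for instance $H=K$. For every $\lambda>p-1$, the restriction $\pi_\lambda|_{\widetilde H}$ is multiplicity-free and $\cT^{(\lambda)}(\cA^H)$ is commutative.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:general} it suffices to show that $\cM^H$ is commutative.

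Suppose that $\tau Z_0=Z_0$. Then $iZ_0\in\fh$ and $\fp_+=V\oplus(\fp_+\cap\fh^\C)$. Take $\fb$ and $z$ from Lemma~\ref{lem:open}, and put $\fs=\fb+(\fp_+\cap\fh^\C)$. This subalgebra is solvable, since the second summand is an Abelian ideal. By \eqref{eq:fields}, the values of its vector fields at $z$ fill out $[\fb,z]+(\fp_+\cap\fh^\C)=\fp_+$. So Proposition~\ref{prop:solvable} applies.

Suppose that $\tau Z_0=-Z_0$. The automorphism $\theta\tau$ preserves $K$ and sends $Z_0$ to $-Z_0$. Hence $\sigma(g\cdot0)=\theta\tau(g)\cdot0$ defines a diffeomorphism of $D$ that reverses the complex structure at $0$, and so everywhere by equivariance. By the inverse function theorem, the points
\[
 z=\exp X\exp Y\cdot0,\qquad X,Y\in\fp,\quad\tau X=X,\quad\tau Y=-Y,
\]
cover a neighborhood of $0$. For such a point,
\[
 \sigma(z)=\exp(-X)\exp Y\cdot0=\exp(-2X)\cdot z\in Hz .
\]
So Proposition~\ref{prop:reflection} applies.
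\end{proof}

Now let $D$ be of tube type, so that it is biholomorphic to $W+i\Omega$ for a symmetric cone $\Omega$ in a real vector space $W$. Let $N^+\subset G$ be the subgroup acting by the translations in $W$.

\begin{theorem}\label{thm:tube}
For every $\lambda>p-1$, the $C^*$-algebra $\cT^{(\lambda)}(\cA^{N^+})$ is commutative.
\end{theorem}

\begin{proof}
The anti-holomorphic involution $x+iy\mapsto-x+iy$ preserves every $N^+$-orbit. Apply Proposition~\ref{prop:reflection} and Theorem~\ref{thm:general}.
\end{proof}

\section{Commutative Toeplitz algebras: compact subgroups}
\label{sec:compact}

We first show that invariant symbols detect trace class intertwining operators.

\begin{lemma}\label{lem:trace}
If $C\in\cM^H$ is of trace class and $\Tr(CT_\psi)=0$ for all $\psi\in\cA^H$, then $C=0$.
\end{lemma}

\begin{proof}
Write $C=\sum_n s_n\langle\,\cdot\,,g_n\rangle f_n$ with unit vectors $f_n,g_n$, $s_n\geq0$ and $\sum_ns_n<\infty$. The series $\langle Ck_z,k_z\rangle=\sum_ns_nf_n(z)\overline{g_n(z)}$ converges in $L^1(D,\mu_\lambda)$, so
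\[
 \Tr(CT_\psi)=\sum_ns_n\int_D\psi f_n\overline{g_n}\,d\mu_\lambda
 =\int_D\psi(z)\,\widetilde C(z)\,\|k_z\|^2\,d\mu_\lambda(z).
\]
By Lemma~\ref{lem:Berezin} we may take for $\psi$ the complex conjugate of $\widetilde C$. This gives $\widetilde C=0$, and so $C=0$.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $H\subset G$ be compact and $\lambda>p-1$. Then $\cT^{(\lambda)}(\cA^H)$ is commutative if and only if $\pi_\lambda|_{\widetilde H}$ is multiplicity-free.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{thm:general}. For the other, assume that $\cT^{(\lambda)}(\cA^H)$ is commutative, and let $Q\in\cM^H$ be of trace class. For $\varphi,\psi\in\cA^H$,
\[
 \Tr([Q,T_\varphi]T_\psi)=\Tr(Q[T_\varphi,T_\psi])=0,
\]
so $[Q,T_\varphi]=0$ by Lemma~\ref{lem:trace}. Consequently, for $S\in\cM^H$ and $\psi\in\cA^H$,
\[
 \Tr([Q,S]T_\psi)=\Tr(S[T_\psi,Q])=0,
\]
so $[Q,S]=0$ by the same lemma. Thus every trace class element of $\cM^H$ is central.

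Since $H$ is compact, there is a nonempty $H$-invariant open set $U$ with compact closure in $D$. Let $R\in\cM^H$ be the Toeplitz operator whose symbol is the characteristic function of $U$. The identity $\langle Rf,f\rangle=\int_U|f|^2\,d\mu_\lambda$ shows that $R$ is positive and injective. Summing it over an orthonormal basis gives $\Tr R=\int_U\|k_z\|^2\,d\mu_\lambda(z)<\infty$. For $S,T\in\cM^H$, both $R$ and $RS$ are therefore central, and
\[
 R[S,T]=[RS,T]=0 .
\]
As $R$ is injective, $S$ and $T$ commute.
\end{proof}

\end{document}
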